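\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\lev}{\mathsf{lev}}
\newcommand{\grd}{\mathsf{grd}}
\newcommand{\at}{\mathsf{at}}
\newcommand{\Lev}{\mathsf{Level}}
\newcommand{\seal}{\mathsf{seal}}
\newcommand{\unseal}{\mathsf{unseal}}
\newcommand{\cas}{\mathsf{case}}
\newcommand{\inj}{\mathsf{in}}
\newcommand{\bind}[2]{\mathbf{bind}\;#1=#2\;\mathbf{in}\;}
\newcommand{\Win}{\mathsf{Win}}
\newcommand{\Flow}{\mathsf{Flow}}
\newcommand{\Reg}{\mathsf{Reg}}
\newcommand{\vk}{\vdash_{\mathsf K}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
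\newcommand{\noflow}{\not\rightarrow}

\title{An Exact No-Flow Theorem for Access Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly when an assumption can influence a proof in the Dependency Core Calculus (DCC), read as a logic of access control, under an arbitrary policy. Our tool is a game model with levels on moves and guards on enabling, which is \emph{fully complete} for DCC without sums. The no-flow criterion of Abramsky and Jagadeesan is recovered for policies that do not delegate. In general both no-flow and provability are EXPTIME-complete, with or without sums.
\end{abstract}

\section{Introduction}

The Dependency Core Calculus \cite{ABHR} adds to the typed $\lambda$-calculus a monad $T_\ell$ for each security level $\ell$. Abadi \cite{Abadi} showed that it serves as a logic of access control: $T_\ell A$ means ``$\ell$ says $A$'', a policy is a context $\Gamma$, and a request is granted when it has a proof. The question of \emph{non-interference} is whether a given assumption $A$ can play any part in a proof of $B$.

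Abramsky and Jagadeesan \cite{AJ} study this question in a game model where a move is playable only if its level is below that of its justifier. Their No-Flow Theorem states that no strategy $A\otimes C\to B$, for any $C$, moves in $A$ if and only if $A\rhd B$. This relation says that no initial move of $A$ has a level below that of an initial move of $B$. It does not mention the policy, and so it cannot account for delegation.

\begin{example}[\cite{GA,AJ}]\label{ex:file}
Let $a$ be an administrator, $b\neq\bot$ a user, and $D$ the proposition that a file should be deleted. Take the policy and request
\[ f:T_aD\to D,\qquad g:T_a(T_bD\to D),\qquad x:T_bD . \]
Then $f(\bind{h}{g}\eta_a(h\,x))$ proves $D$. Its normal form $f(g\,x)$ uses $x$, although $T_bD\rhd D$.
\end{example}

So the theorem of \cite{AJ}, which is a statement about their model, does not transfer to proofs in the generality claimed in their Proposition~5.2. The reason is that their level constraint also binds Opponent, and removes the moves by which $f$ and $g$ consult their arguments. For the same reason the model has a total strategy for the unprovable formula $(T_aD\to D)\to D$ when $a\neq\bot$.

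Our aim is a No-Flow Theorem that is exact for proofs and holds for every policy. We prove the following.
\begin{itemize}
\item DCC proofs without sums correspond bijectively to the strategies that obey a \emph{clearance condition} (Theorem~\ref{thm:fc}).
\item Flow from $A$ to $B$ under $\Gamma$ is characterized by an explicit finite game (Theorem~\ref{thm:noflow}). The relation $\rhd$ is the first of a family of special cases (Corollary~\ref{cor:reg}).
\item No-flow and provability are EXPTIME-complete. For a fixed finite set of levels, and without sums, they are PSPACE-complete (Theorem~\ref{thm:cx}).
\item An exact criterion with the same EXPTIME bound holds when sums are added (Theorem~\ref{thm:sums}). With polymorphism the problem is undecidable.
\end{itemize}

\paragraph{Earlier Work}
Non-interference theorems for authorization logics \cite{Abadi,GP,FLAFOL} give sufficient conditions for the absence of flow; the analysis of Garg and Pfenning \cite{GP} already takes the policy into account. The models of Kavvos \cite{Kavvos} and of Sterling and Harper \cite{SH} also establish such guarantees. Shikuma and Igarashi \cite{SI} showed that a proposed translation of DCC is not full, and obtained full completeness by passing to a more permissive sealing calculus. Fully complete games are known for the constructive modal logics CK and CD \cite{ACS}. Garg and Abadi \cite{GA} placed provability in PSPACE for a logic with an ordinary monad for each principal. That logic lacks the protection rule of DCC, which makes the monads commute \cite{Algehed,Choudhury}. To our knowledge, no fully complete game model, exact flow criterion or tight complexity bound was known for DCC itself.

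\paragraph{Ideas Used}
Levels on moves come from \cite{AJ}, and views from Hyland and Ong \cite{HO}. Our auxiliary calculus uses the sealing operations of \cite{SI}, with a level on each variable as in graded systems \cite{CEW}. Its elimination rule discards part of the context, as in Fitch-style calculi \cite{Clouston}. The new point is that this combination captures DCC exactly.

\medskip
Section~2 defines the games and Section~3 proves full completeness. Section~4 contains the non-interference results. Section~5 treats sums and quantifiers, and Section~6 lists what remains open.

\section{Guarded Arenas}

Fix a join-semilattice $(\LL,\sqcup,\bot)$. Until Section~5, types are given by
\[ A ::= X \mid 1 \mid A\times A \mid A\to A \mid T_\ell A , \]
where $X$ ranges over atoms and $\ell$ over $\LL$.

\subsection{The Arenas}

An \emph{arena} consists of a finite set of moves, a subset of \emph{initial} moves, and an acyclic \emph{enabling} relation $m\leadsto m'$. Each move has an atom $\at(m)$ and a level $\lev(m)\in\LL$. Each enabling pair has a \emph{guard} $\grd(m,m')\le\lev(m)$. Types denote arenas as follows.
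\begin{description}
\item[Atoms and unit] $X$ has one move, which is initial, with atom $X$ and level $\bot$. The arena $1$ is empty.
\item[Product] $A\times B$ is the disjoint union.
\item[Implication] $A\to B$ is the disjoint union, with only the initial moves of $B$ remaining initial. Each initial move $b$ of $B$ enables each initial move of $A$, with guard $\lev(b)$.
\item[Monads] $T_\ell A$ is $A$ with $\ell$ joined to the level of each initial move. Other levels, and all guards, are unchanged.
\end{description}
Let $\Lev(A)$ be the set of levels of initial moves. On types this agrees with \cite{AJ}, and so does the relation
\[ A\rhd B \iff \forall \ell\in\Lev(A),\ \ell'\in\Lev(B).\ \ell\not\le\ell' . \]

The moves of $A$ are its occurrences of atoms. An initial move $m$ is a path in the syntax tree, from the root to an atom, that never enters the left side of an arrow. Its level is the join of the indices of the monads on the path. We call the left sides $C_1,\dots,C_r$ of the arrows on the path the \emph{arguments} of $m$. The move $m$ enables exactly the initial moves of the $C_i$. The guard for $C_i$ is the join $g_i$ of the indices met after the $i$-th arrow, so $\lev(m)\ge g_1\ge\dots\ge g_r$.

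\subsection{Strategies}

A \emph{view} is a sequence $o_0p_1o_1p_2\cdots$ of Opponent and Player moves such that:
\begin{itemize}
\item $o_0$ is initial, and $p_i\leadsto o_i$ for $i>0$;
\item $p_{k+1}$ carries a pointer to some $j\le k$ with $o_j\leadsto p_{k+1}$, and $\at(p_{k+1})=\at(o_k)$.
\end{itemize}
A \emph{strategy} is a finite set $\sigma$ of even-length views, containing the empty view and closed under even-length prefixes, such that whenever $s\in\sigma$ and $so$ is a view, $\sigma$ contains exactly one view $sop$. These are the finite total innocent strategies, presented by their views.

\begin{definition}
Let $o_0p_1\cdots o_k$ be a view, and let $o_j\leadsto q$. Put $c_j=\grd(o_j,q)$, and for $j<i\le k$ put
\[ c_i=c_{i-1}\sqcup\lev(o_i)\qquad\text{provided that } \grd(p_i,o_i)\le c_{i-1}. \]
If the proviso fails at some step, $(j,q)$ is \emph{lost}. Otherwise $c_k$ is its \emph{clearance}. A strategy is \emph{cleared} if, whenever it answers a view by $q$ pointing to $j$, the pair $(j,q)$ is not lost and has clearance at least $\lev(q)$.
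\end{definition}

Opponent is not constrained at all. A question of level $\ell$ confers the authority $\ell$ on all assumptions made so far. A guard withdraws the assumptions that lack the authority it demands.

\begin{example}
In Example~\ref{ex:file}, Player answers the question $D$ by $f$. Opponent asks for $T_aD$, which raises all clearances to $a$, so Player may use $g$. Opponent asks for $T_bD$, which raises them to $a\sqcup b$, so Player may use $x$.

Guards matter in $(X\to T_\ell Y)\to T_\ell(X\to Y)$, for $\ell\ne\bot$. Player must call the function, whose argument has guard $\ell$. The assumption $X$ has clearance $\bot$ and is lost, so there is no cleared strategy. This formula is inhabited both in the model of \cite{AJ} and in the calculus of \cite{SI}.
\end{example}

\section{The Model}

\subsection{Level Monads and Protected Types}

Following \cite{AJ}, $B$ is \emph{protected at $\ell$} if $\ell\le\ell'$ for all $\ell'\in\Lev(B)$. DCC is the simply typed $\lambda$-calculus with unit and products, together with the rules
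\[ \frac{\Gamma\vdash e:A}{\Gamma\vdash\eta_\ell e:T_\ell A}\qquad\quad
\frac{\Gamma\vdash e:T_\ell A\qquad\Gamma,x:A\vdash e':B}{\Gamma\vdash\bind{x}{e}e':B}\ \ (B\text{ protected at }\ell). \]
\emph{Erasure} $|\cdot|$ deletes the monads from types. On terms it is given by $|\eta_\ell e|=|e|$ and $|\bind{x}{e}e'|=|e'|[\,|e|/x\,]$. We write $\simeq$ for $\beta\eta$-equality of simply typed terms. As in \cite{AJ,Choudhury}, two proofs are \emph{equal} if their erasures are related by $\simeq$.

\begin{remark}\label{rem:orig}
In the inductive definition of protection in \cite{Abadi}, $T_bA$ is protected at $a$ if $a\le b$ or $A$ is protected at $a$. That system is a special case of ours. Take for $\LL$ the finitely generated down-sets of its lattice, and read $T_a$ as $T_{\dn a}$. The two notions of protection then agree. Conversely, in a proof over $\LL$, replace each $T_\ell$ by $T_{a_1}\cdots T_{a_r}$, where the $a_i$ are the maximal elements of $\ell$, and iterate $\eta$ and $\mathbf{bind}$. This gives a proof in the original system with the same erasure.
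\end{remark}

\subsection{A Calculus of Clearances}

We compare proofs with strategies through a calculus $\mathsf K$. Its contexts $\Delta$ consist of declarations $x:^cA$ with a clearance $\Delta(x)=c\in\LL$. An ordinary context is regarded as having all clearances $\bot$. The context $\Delta\sqcup\ell$ has $\ell$ joined to every clearance, and $\Delta|_\ell$ keeps only the variables of clearance at least $\ell$. Note that $(\Delta|_\ell)|_{\ell'}=\Delta|_{\ell\sqcup\ell'}$.

The rules for variables, application, pairs, projections and unit are the usual ones and ignore clearances. The remaining rules are
\[ \frac{\Delta,x:^\bot A\vk t:B}{\Delta\vk\lambda x.t:A\to B}\qquad
\frac{\Delta\sqcup\ell\vk t:A}{\Delta\vk\seal_\ell\,t:T_\ell A}\qquad
\frac{\Delta|_\ell\vk t:T_\ell A}{\Delta\vk\unseal_\ell\,t:A}. \]
Erasure deletes $\seal$ and $\unseal$. \emph{Neutral} terms $n$ and \emph{normal} terms $v$ are given by
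\[ n::=x\mid n\,v\mid\pi_in\mid\unseal_\ell\,n,\qquad
v::=n\mid\langle\rangle\mid\langle v,v\rangle\mid\lambda x.v\mid\seal_\ell\,v . \]
A normal term is \emph{long} if the clause $v::=n$ is used only at atomic types.

\begin{lemma}\label{lem:struct}
\begin{enumerate}
\item Typing in $\mathsf K$ is preserved by adding variables, raising clearances, and deleting unused variables.
\item If $\Delta,x:^cA\vk t:B$ and $\Delta|_c\vk u:A$, then $\Delta\vk t[u/x]:B$.
\item If $\Delta\vk t:B$, then $\Delta\vk v:B$ for a long normal $v$ with $|v|\simeq|t|$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. This is a direct induction on derivations.

2. We use induction on $t$. Under $\seal_\ell$ we need $(\Delta\sqcup\ell)|_{c\sqcup\ell}\vk u:A$. This follows from part~1, since that context contains all the variables of $\Delta|_c$ with clearances at least as high. Under $\unseal_\ell$, either $c\ge\ell$ and $(\Delta|_\ell)|_c=\Delta|_c$, or $x$ does not occur. The other cases are immediate from part~1.

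3. By part~2, $\beta$-reduction preserves typing. So does $\unseal_\ell(\seal_\ell\,t)\longrightarrow t$, because $\Delta|_\ell\sqcup\ell=\Delta|_\ell$. Reduction terminates, as we see by reading $T_\ell A$ as $1\to A$. Now expand neutral terms at non-atomic types in the usual way, using $\seal_\ell(\unseal_\ell\,n)$ at type $T_\ell A$. This preserves typing by part~1, because $(\Delta\sqcup\ell)|_\ell=\Delta\sqcup\ell$.
\end{proof}

\begin{lemma}[Soundness]\label{lem:sound}
If $\Gamma\vdash e:B$ in DCC, then $\Gamma\vk t:B$ for some $t$ with $|t|\simeq|e|$.
\end{lemma}
\begin{proof}
We first prove the following claim. Let $\Delta,\Delta'$ declare the same variables, with $\Delta(y)\le\Delta'(y)\sqcup\ell'$ for all $y$ and all $\ell'\in\Lev(B)$. If $\Delta\vk t:B$, then $\Delta'\vk t':B$ for some $t'$ with $|t'|\simeq|t|$.

The proof is by induction on $B$. At an atom, use Lemma~\ref{lem:struct}(1). At $1$, take $\langle\rangle$. At a product, treat the two projections separately. At $C\to B'$, add $z:^\bot C$ to both contexts, apply the induction hypothesis to $t\,z$, and abstract. At $T_kB'$ we have $\Delta\sqcup k\vk\unseal_k\,t:B'$. The contexts $\Delta\sqcup k$ and $\Delta'\sqcup k$ satisfy the assumption for $B'$, so we apply the induction hypothesis and then $\seal_k$.

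Now use induction on $e$, translating $\eta_\ell$ by $\seal_\ell$. For $\mathbf{bind}$, suppose that $\Gamma\vk t:T_\ell A$ and $\Gamma,x:A\vk u:B$. Lemma~\ref{lem:struct} gives $\Gamma\sqcup\ell\vk u[\unseal_\ell\,t/x]:B$. Since $B$ is protected at $\ell$, the claim applies with $\Delta'=\Gamma$.
\end{proof}

\subsection{Definability}

The converse rests on the fact that the clearances arising in a derivation are linearly ordered. A \emph{chain} is a context listed as $x_1:^{c_1}A_1,\dots,x_r:^{c_r}A_r$ with $c_1\ge\dots\ge c_r$. If the conclusion of a rule has a chain as its context, so do the premises. Moreover $\Delta|_\ell$ is a prefix of $\Delta$. A chain is represented in DCC by the type
\[ \Delta[B]\;=\;A_1\to T_{c_1}(A_2\to T_{c_2}(\cdots A_r\to T_{c_r}B)). \]

\begin{lemma}[Definability]\label{lem:def}
If $\Gamma\vk v:B$ with $v$ normal, then $\Gamma\vdash e:B$ in DCC for some $e$ with $|e|\simeq|v|$.
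\end{lemma}
\begin{proof}
For a chain $\Delta$ with variables $\vec x$, write $\Delta\Vdash t:B$ if some closed DCC term of type $\Delta[B]$ has erasure $\simeq\lambda\vec x.t$. Write $A\preceq B$ if some DCC term $y:A\vdash e:B$ has $|e|\simeq y$. The relation $\preceq$ is a preorder, preserved by $T_c$ and by $C\to-$. We use three facts.

\emph{Lifting.} If $\Delta\Vdash t_i:B_i$ for $1\le i\le m$, and $y_1:B_1,\dots,y_m:B_m\vdash e:B$ in DCC, then $\Delta\Vdash|e|[\vec t/\vec y\,]:B$. Indeed, $e$ lifts through one layer $A\to T_c(-)$ to
\[ \lambda x.\,\bind{y_1}{u_1x}\cdots\bind{y_m}{u_mx}\eta_c\,e, \]
where $u_i:A\to T_cB_i$, and we repeat this for each layer of $\Delta$.

\emph{Extension.} If $\Delta_1,\Delta_2$ is a chain and $\Delta_1\Vdash t:B$, then $\Delta_1,\Delta_2\Vdash t:B$. To see this, lift the constant map from $B$ to $\Delta_2[B]$ through $\Delta_1$.

\emph{Absorption.} If $\Delta$ is non-empty and its last clearance $c$ satisfies $c\ge\ell$, then $\Delta[T_\ell B]\preceq\Delta[B]$. This holds because two binds give $T_cT_\ell B\preceq T_cB$.

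We show by induction on normal and neutral $t$ that, for every chain $\Delta$, $\Delta\vk t:B$ implies $\Delta\Vdash|t|:B$.
\begin{itemize}
\item Application, pairing, projection and unit follow from Lifting.
\item For a variable $x:^cA$, lift $\lambda x.\eta_cx$ through the part of $\Delta$ before $x$, and use Extension.
\item For abstraction, $(\Delta,x:^\bot A)[B]=\Delta[A\to T_\bot B]$, and $T_\bot B\preceq B$.
\item For $\unseal_\ell\,n$, the prefix $\Delta|_\ell$ is non-empty, since it contains the head variable of $n$. Use Absorption and then Extension.
\item For $\seal_\ell$, we show $(\Delta\sqcup\ell)[B]\preceq\Delta[T_\ell B]$ by induction on the length of $\Delta$. The empty case is $\eta_\ell$. For $\Delta=(x:^cA,\Delta')$, put $D=\Delta'[T_\ell B]$. Then $T_cD$ is protected at $c\sqcup\ell$, so $T_{c\sqcup\ell}D\preceq T_cD$. Hence
\[ (\Delta\sqcup\ell)[B]\;\preceq\; A\to T_{c\sqcup\ell}D\;\preceq\; A\to T_cD\;=\;\Delta[T_\ell B]. \]
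\end{itemize}
Finally, abstract over $\Gamma$ and apply this result to the empty chain.
\end{proof}

\subsection{Full Completeness}

For $\Gamma=x_1:A_1,\dots,x_r:A_r$, we write $\Gamma\to B$ for $A_1\to\dots\to A_r\to B$.

\begin{theorem}[Full Completeness]\label{thm:fc}
Reading the long normal form of $|e|$ as a set of views gives a bijection between the DCC proofs of $\Gamma\vdash B$, up to equality, and the cleared strategies on $\Gamma\to B$.
\end{theorem}
\begin{proof}
By currying we may take $\Gamma$ empty. The rules of $\mathsf K$ are syntax-directed, and give the following description of long normal terms. In each item, $C_i$ and $g_i$ are the arguments and guards of the move in question.
\begin{description}
\item[(O)] A long normal term of type $A$ consists of a neutral term $n_o$ of type $\at(o)$ for each initial move $o$ of $A$, under binders $z_i:C_i$. It is typable in $\Delta$ if and only if, for each $o$, the term $n_o$ is typable in $\Delta\sqcup\lev(o),\ z_1:^{g_1}C_1,\dots,z_r:^{g_r}C_r$.
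\item[(P)] A neutral term of type $X$ consists of a variable $y$, an initial move $p$ of the type of $y$ with $\at(p)=X$, and long normal terms $v_i:C_i$. It is typable in $\Delta$ if and only if $y$ is declared in $\Delta$, $\lev(p)\le\Delta(y)$, and each $v_i$ is typable in $\Delta|_{g_i}$.
\end{description}
Ignore clearances for the moment. Alternating (O) and (P) then identifies closed long normal terms of type $B$ with strategies on $B$, where pointers record binding. Erasure is a bijection from these terms to the long normal terms of type $|B|$, because the types dictate where $\seal$ and $\unseal$ occur. Every $\beta\eta$-class of simply typed terms with products and unit contains exactly one long normal term \cite{JG}. So the map in the statement is well defined and injective.

Now restore the clearances. A variable bound at $o_j$, whose type has initial move $q$, enters the context with clearance $\grd(o_j,q)$. Each later pair $p_io_i$ restricts the context at $\grd(p_i,o_i)$ and then joins $\lev(o_i)$. This is the recursion that defines the clearance of $(j,q)$. Hence a long normal term is typable in $\mathsf K$ exactly when its strategy is cleared. By Lemmas~\ref{lem:struct}(3), \ref{lem:sound} and~\ref{lem:def}, these terms represent exactly the DCC proofs.
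\end{proof}

Composition of innocent strategies corresponds to substitution \cite{HO}. It follows that cleared strategies between types are closed under composition.

\section{Non-Interference Results}

\subsection{The Exact No-Flow Theorem}

We use the factorization property of \cite{AJ}, applied to proofs and relative to a policy.

\begin{definition}
$A\noflow_\Gamma B$ holds if every proof of $\Gamma,x:A\vdash B$ is equal to a proof of $\Gamma\vdash B$.
\end{definition}

Work in the arena $\Gamma\to A\to B$. A \emph{position} is a pair $(\delta,X)$, where $\delta$ is a partial map from moves to $\LL$ and $X$ is an atom. Each initial move $o$ gives a \emph{starting position} $(\grd(o,-),\at(o))$. A move $p$ is \emph{available} at $(\delta,X)$ if $\at(p)=X$, $\delta(p)$ is defined, and $\lev(p)\le\delta(p)$. Its \emph{successors} are the positions $(\delta',\at(o))$ for $p\leadsto o$, where
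\[ \delta'(q)=\begin{cases}
\delta(q)\sqcup\lev(o)&\text{if $\delta(q)$ is defined and $\delta(q)\ge\grd(p,o)$},\\
\grd(o,q)&\text{otherwise, if } o\leadsto q,\\
\text{undefined}&\text{otherwise.}
\end{cases} \]
In the first case we say that $q$ \emph{survives}. Let $\Win$ and $\Flow$ be the least sets of positions closed under the following rules.
\begin{itemize}
\item A position is in $\Win$ if some available move $p$ has all its successors in $\Win$.
\item It is in $\Flow$ if, moreover, this $p$ is an initial move of $A$ or has a successor in $\Flow$.
\end{itemize}

\begin{theorem}[Exact No-Flow]\label{thm:noflow}
For all $\Gamma$, $A$ and $B$, the following are equivalent:
\begin{enumerate}
\item $A\noflow_\Gamma B$;
\item no cleared strategy on $\Gamma\to A\to B$ moves in $A$;
\item some starting position is outside $\Win$, or every starting position is outside $\Flow$.
\end{enumerate}
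Moreover, a sequent is provable if and only if all the starting positions of its arena are in $\Win$.
\end{theorem}
\begin{proof}
Deleting $A$ changes no other level or guard. So the cleared strategies that avoid $A$ are exactly the cleared strategies on $\Gamma\to B$. Theorem~\ref{thm:fc} now gives the equivalence of 1 and~2.

For an odd-length view $s$, let $\delta_s(q)$ be the greatest clearance of a pair $(j,q)$ that is not lost, if there is such a pair. We show by induction on $s$ that this greatest element exists, and that $\delta_{spo}$ is obtained from $\delta_s$ by the displayed formula. The step $c\mapsto c\sqcup\lev(o)$ is monotone, and its domain $\{c\mid c\ge\grd(p,o)\}$ is upward closed. So if any old pair for $q$ is kept, the greatest one is kept and remains greatest among the old pairs. It also dominates the new pair, if there is one, because $\grd(o,q)\le\lev(o)$.

Let $X$ be the atom of the last move of $s$. Player can answer $s$ by $p$, with a pointer satisfying the clearance condition, exactly when $p$ is available at $(\delta_s,X)$. The resulting positions do not depend on the pointer. By induction on trees in one direction, and on the definition of $\Win$ in the other, $(\delta_s,X)\in\Win$ exactly when $s$ has a finite, total, cleared tree of continuations. In the same way, $(\delta_s,X)\in\Flow$ exactly when some such tree contains an initial move of $A$.

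A strategy is a choice of one tree for each initial move, and if it moves in $A$ then it plays an initial move of $A$. This gives the equivalence of 2 and~3, and the last assertion.
\end{proof}

\subsection{Computing with Levels Alone}

If $A$ and $B$ both have initial moves, then $A$ flows to $B$ under the policy $A\to B$. So any criterion that ignores the policy must limit the authority that the policy can confer. Call an arena \emph{$k$-regular} if every path $m_0\leadsto\dots\leadsto m_r$ from an initial move, with $r>0$ even, satisfies
\[ \lev(m_r)\le k\sqcup\lev(m_0)\sqcup\dots\sqcup\lev(m_{r-1}). \]
This says that Opponent's moves bring in no new authority beyond $k$.

\begin{corollary}\label{cor:reg}
Let $A\to B$ be $k$-regular. Then $A\rhd T_kB$ if and only if $A\noflow_\Gamma B$ for every $\Gamma$ such that $\Gamma\to A\to B$ is $k$-regular.
\end{corollary}
\begin{proof}
In a view of a cleared strategy on a $k$-regular arena, every move has level at most $k\sqcup\lev(o_0)$. This follows by induction along the view. For Opponent's moves it is regularity. For Player's moves, a clearance is bounded by the join of the levels of earlier Opponent moves. So if $A\rhd T_kB$, no initial move of $A$ is played.

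Conversely, let $a$ and $b$ be initial moves of $A$ and $B$ with $\lev(a)\le k\sqcup\lev(b)$. Let $\Gamma$ consist of $f:T_k\,\at(a)\to\at(b)$ and all the atoms occurring in $A$ or $B$. The arena is still $k$-regular. Player answers $b$ by $f$, and Opponent's reply raises the clearance of $A$ and of $\Gamma$ to $k\sqcup\lev(b)$. Player then plays $a$, and answers every other question by an atom of $\Gamma$. These atoms are not lost, since the guards out of $a$ are at most $\lev(a)$. This strategy is cleared and moves in $A$.
\end{proof}

For $k=\bot$ we obtain the criterion $A\rhd B$ of \cite{AJ}, now for proofs. The flow in the converse direction is witnessed by a proof, whereas \cite{AJ} uses a partial strategy.

\subsection{The Cost of Exactness}

We assume that inequalities $\ell\le\ell_1\sqcup\dots\sqcup\ell_r$ between levels of the input can be tested in polynomial time.

\begin{lemma}\label{lem:red}
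Let $X,Y$ be fresh atoms, and let $\Gamma'=\Gamma,f:G\to X\to Y$. Then $\Gamma\vdash G$ is provable if and only if $X\noflow_{\Gamma'}Y$ fails.
\end{lemma}
\begin{proof}
If $e$ proves $G$, then the normal form of $|f\,e\,x|$ contains $x$. Conversely, take any proof of $\Gamma',x:X\vdash Y$, and substitute $G$ for $Y$ and $1$ for $X$. Substitution preserves protection. Replacing $f$ by $\lambda yz.y$ and $x$ by $\langle\rangle$ gives a proof of $\Gamma\vdash G$.
\end{proof}

\begin{theorem}\label{thm:cx}
\begin{enumerate}
\item No-flow and provability are in EXPTIME.
\item Both are EXPTIME-hard when the levels are the finite sets of principals, even if only $\to$ and the monads are used. The same holds for the system of Remark~\ref{rem:orig} with pairwise incomparable principals.
\item For each fixed finite $\LL$, both are PSPACE-complete.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of 1]
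An input of size $n$ has at most $n$ moves, and its levels have at most $2^n$ joins. So at most $n(2^n+1)^n$ positions are relevant, and $\Win$ and $\Flow$ can be computed by iteration.
\end{proof}

For the lower bound we treat a clearance as a write-once register. Levels write to registers, and guards free them. Reusing $d$ registers in the pattern of a binary counter allows exponentially many steps.

\begin{proof}[Proof of 2]
By Lemma~\ref{lem:red} it suffices to treat provability. Some EXPTIME-hard language is accepted by an alternating machine that uses space $N$ and halts in fewer than $2^{d-1}$ steps, with $N$ and $d$ polynomial in the input length \cite{CKS}. A configuration is a word $w\in\Sigma^N$ in which exactly one letter carries the state. A non-halting configuration has two successors $w^0,w^1$, given by local rules $w^\tau_j=f_\tau(w_{j-1},w_j,w_{j+1})$, with cell indices taken modulo $N$.

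\emph{The sequent.} Let $i,r\in[1,d]$, $j\in[1,N]$, $u,v,u'\in\Sigma$ and $\tau\in\{0,1\}$. The principals are $a_i$ and $b_{iju}$, and we put $\alpha_i=\{a_1,\dots,a_i\}$. The symbols $R,E,C,S,W$, with subscripts, are atoms. \emph{Register $i$} is the list $\Reg_i$ of the formulas $T_{b_{iju}}R_{iju}$ for all $j,u$. Define
\[ F_0(D)=D,\qquad F_i(D)=\Reg_i\to T_{a_i}(E_i\to F_{i-1}(D)). \]
The policy $\Gamma$ consists of all the formulas
\begin{align*}
\text{(H1)}\quad& R_{rju}\to C_r &&\text{for $u$ accepting},\\
& R_{rju}\to S_{r\tau}\to C_r &&\text{for $u$ existential},\\
& R_{rju}\to S_{r0}\to S_{r1}\to C_r &&\text{for $u$ universal},\\
\text{(H2)}\quad& E_i\to W_{ri\tau,1}\to S_{r\tau},\\
\text{(H3)}\quad& R_{r,j-1,u}\to R_{rjv}\to R_{r,j+1,u'}\to T_{b_{ijy}}W_{ri\tau,j+1}\to W_{ri\tau,j} &&\text{for }y=f_\tau(u,v,u'),\\
\text{(H4)}\quad& F_{i-1}(C_i)\to T_{a_i}W_{ri\tau,N+1}.
\end{align*}
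The last index of $W$ runs from $1$ to $N+1$ and is not reduced modulo $N$. For the initial configuration $w$, the goal is
\[ G=\Reg_d\to T_\ell\,F_{d-1}(C_d),\qquad\text{where }\ell=\{a_d\}\cup\{b_{djw_j}\mid 1\le j\le N\}. \]
This sequent has polynomial size.

\emph{The invariant.} Call a move \emph{live} if $\delta$ is defined on it. The \emph{$a$-part} of a clearance is its intersection with $\alpha_d$. We say that $\delta$ is \emph{good} if the following hold.
\begin{itemize}
\item The hypotheses of $\Gamma$ are live, with $a$-part $\alpha_d$.
\item For each $i$, exactly one occurrence of $\Reg_i$ is live. Its moves have a common clearance $\gamma_i$, with $a$-part $\alpha_i$. We call $\{(j,u)\mid b_{iju}\in\gamma_i\}$ the \emph{content} of register $i$.
\item Each live occurrence of $E_i$ has $a$-part $\alpha_{i-1}$, and if there is one, register $i$ has empty content.
\end{itemize}
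Let $I$ be the set of $i$ for which some $E_i$ is live, and put $\mu(\delta)=\sum_{i\in I}2^{i-1}$. The starting position is $(\delta,C_d)$, where $\delta$ is good, register $d$ holds the graph of the initial configuration, and $\mu(\delta)=2^{d-1}-1$.

\emph{One step.} Let $\delta$ be good, with the graph of a non-halting $w$ in register $r$. A question $R_{iju}$ is won exactly when $(j,u)$ is in register $i$, and a question $E_i$ exactly when $i\in I$. To win $(\delta,S_{r\tau})$, Player must use (H2) with some $i\in I$. Then $i\ne r$, since register $r$ is not empty.

For each $j$ in turn, exactly one instance of (H3) has its first three premises won. The guards in (H1)--(H3) are $\bot$, so nothing is lost. The last premise adds $(j,w^\tau_j)$ to register $i$, and changes no other content and no $a$-part. After $N$ rounds, register $i$ holds $w^\tau$.

Player must then use (H4). Opponent's reply has guard $\{a_i\}$ and level $\alpha_{i-1}$. The guard removes exactly the registers below $i$ and the $E_{i'}$ with $i'\le i$. The level leaves the survivors unchanged. For each $i'<i$, the reply introduces an empty register with clearance $\alpha_{i'}$, and $E_{i'}$ with clearance $\alpha_{i'-1}$.

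We reach $(\delta',C_i)$, where $\delta'$ is good, register $i$ holds $w^\tau$, and $I$ has become $(I\setminus[1,i])\cup[1,i-1]$. Thus $(\delta,S_{r\tau})\in\Win$ if and only if $(\delta',C_i)\in\Win$ for some $i\in I$. In all cases $\mu(\delta')<\mu(\delta)$. If $i=\min I$, then $\mu(\delta')=\mu(\delta)-1$.

\emph{Conclusion.} A question $C_r$ can be answered only by (H1). Induction on $\mu(\delta)$ now gives two implications, for good $\delta$ with $w$ in register $r$. If $(\delta,C_r)\in\Win$, the machine accepts from $w$. If it accepts from $w$ within $\mu(\delta)$ steps, then $(\delta,C_r)\in\Win$, by always choosing $i=\min I$. So $\Gamma\vdash G$ is provable exactly when the input is accepted.

For the system of Remark~\ref{rem:orig}, write $T_\ell$ as a string of monads. The joins of the down-sets of incomparable principals form a semilattice isomorphic to that of finite sets, so the game is the same.
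\end{proof}

\begin{proof}[Proof of 3]
Intuitionistic implicational logic is PSPACE-hard \cite{Statman}. By erasure, DCC is conservative over it. Lemma~\ref{lem:red} then gives both lower bounds.

For the upper bound, let $h=|\LL|$. At every reachable position the values of $\delta$ form a chain $c_1>c_2>\cdots$. Indeed, after each step the surviving values form a chain above $\lev(o)$, and the new values form a chain below it. Call $(c_i,\delta^{-1}(c_i))$ the $i$-th \emph{layer}. Let $N_i$ be the greatest length of a path of distinct reachable positions along which the first $i$ layers are constant. Then $N_h\le n$.

On such a path, call a step a \emph{reset} if no move outside the first $i$ layers survives. The position after a reset is determined by those layers and the pair $(p,o)$, so there are at most $n^2$ resets. Between resets, layer $i+1$ can only gain moves or rise in level, so it takes at most $n+h$ values. Hence $N_i\le(n^2+1)(n+h)N_{i+1}$, and $N_0$ is polynomial in $n$.

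Membership in $\Win$ or $\Flow$ has a derivation that repeats no membership assertion along a branch. Such a derivation has depth at most $2N_0$. It can therefore be checked in alternating polynomial time, which equals PSPACE \cite{CKS}.
\end{proof}

\section{Sums and Quantifiers}

We now add $A+B$, with the usual injections and case analysis, and put $\Lev(A+B)=\{\bot\}$. This gives all the connectives of simply typed DCC \cite{Abadi}. The equality $\simeq$ is extended by $\beta$ for sums and by the permutative conversions
\[ E[\cas(t;y.u_1;y.u_2)]\simeq\cas(t;y.E[u_1];y.E[u_2]), \]
where $E$ is an elimination with a hole in its principal position. We do not impose $\eta$ for sums. Thus inspecting an assumption counts as using it, as it does for the flat games of \cite{AJ}.

The calculus $\mathsf K$ receives the usual rules for injections and, for each $c\in\LL$, the rule
\[ \frac{\Delta|_c\vk t:A_1+A_2\qquad\Delta,y:^cA_i\vk u_i:B\quad(i=1,2)}{\Delta\vk\cas(t;y.u_1;y.u_2):B}. \]
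Normal terms now include $\inj_iv$ and $\cas(n;y.v_1;y.v_2)$. Call a type $A$ \emph{trivial} if $\Lev(A)=\varnothing$. Such a type has a closed term built from introductions, and all its terms have equal erasures. A normal term is \emph{reduced} if all its neutral subterms and case subterms have non-trivial types.

\begin{lemma}\label{lem:fv}
Reduced terms in the same context whose erasures are related by $\simeq$ have the same free variables.
\end{lemma}
\begin{proof}
We evaluate in a finite model, using maps in the style of normalization by evaluation \cite{BS}. Interpret each erased type $A$ by a finite join-semilattice $D_A$ with least element and a distinguished element $\star$. At atoms take $\{0,1\}$ with $\star=1$, and at the unit take a point. At products and arrows take all pairs and all functions, with pointwise structure. Let $D_{A+B}$ be the powerset of $\{*\}\uplus D_A\uplus D_B$, with $\star=\{*\}$.

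Injections give singletons. A case analysis on $S$ gives the join of the values of the branches at the elements of $S\setminus\{*\}$, joined with $\star$ if $*\in S$. Every elimination preserves finite joins and $\star$ in its principal argument. Hence the model validates $\simeq$.

Define $\up:\{0,1\}\to D_A$ and $\dn:D_A\to\{0,1\}$ by induction on $A$. At atoms both are the identity, and at the unit $\dn=0$. At the other types, writing $[\cdot]$ for a truth value, put
\[ \begin{array}{lll}
\times: & \up b=(\up b,\up b), & \dn(d,d')=\dn d\vee\dn d',\\[2pt]
\to: & \up b=(d\mapsto\up(b\vee\dn d)), & \dn f=\dn(f(\up0)),\\[2pt]
+: & \up b=\{\inj_1\up0,\inj_2\up0\}\cup\{*\mid b=1\},\quad & \dn S=[*\in S]\vee\bigvee_{\inj_id\in S}\dn d.
\end{array} \]
By induction on types, $\dn$ preserves joins and $\dn\up0=0$. At non-trivial types, also $\dn\up1=\dn\star=1$.

Fix $x$. Give it the value $\up1$, and give all other variables the value $\up0$. By simultaneous induction on reduced terms, a neutral $n$ has value $\up[x\text{ is free in }n]$, and $\dn$ sends the value of a normal $v$ to $[x\text{ is free in }v]$. Equal terms have equal values, which proves the lemma.
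\end{proof}

\begin{theorem}\label{thm:sums}
In DCC with sums, $A\noflow_\Gamma B$ if and only if no reduced term $\Gamma,x:A\vk v:B$ contains $x$. No-flow and provability remain EXPTIME-complete.
\end{theorem}
\begin{proof}
\emph{Every proof has a reduced form.} Parts 1 and~2 of Lemma~\ref{lem:struct} extend, with the scrutinee of a case treated like the argument of $\unseal$. Lemma~\ref{lem:sound} extends by treating sums like atoms in the claim, and by translating case analysis with $c=\bot$.

The new $\beta$-rule preserves typing by substitution. Permutation with an application or projection preserves typing with the same $c$. Suppose instead that $E$ is $\unseal_\ell$, or a case with parameter $\ell$. Then the inner case is typed in $\Delta|_\ell$, with some parameter $c$. After permutation we use the parameter $c\sqcup\ell$. The scrutinee is still typed in $\Delta|_{c\sqcup\ell}$, and $y$ survives restriction at $\ell$, so the branches are typable.

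Simply typed terms are strongly normalizing under $\beta$ and permutative conversions \cite{dG}. Reading $T_\ell A$ as $1\to A$, so are the terms of $\mathsf K$. In the normal form, replace each maximal subterm of trivial type by a closed term built from introductions. Eliminating a trivial type gives a trivial type, so no redex is created. The result is reduced.

\emph{Every normal term is definable.} In the proof of Lemma~\ref{lem:def}, injections follow from Lifting. Consider $\cas(n;y.v_1;y.v_2)$ in a chain $\Delta=\Delta_1,\Delta_2$, where $\Delta_1=\Delta|_c$. The prefix $\Delta_1$ is non-empty, and by Lemma~\ref{lem:struct}(1) we may take $c$ to be its last clearance. Then $\Delta_1,y:^cA_i,\Delta_2$ is a chain. Let $\vec z$ be the variables of $\Delta_2$. The induction hypothesis gives
\[ \Delta_1\Vdash|n|:A_1+A_2,\qquad \Delta_1\Vdash\lambda y\vec z.|v_i|:A_i\to T_c\,\Delta_2[B]. \]
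Lifting and Absorption give $\Delta_1\Vdash\cas(|n|;y.\lambda\vec z.|v_1|;y.\lambda\vec z.|v_2|):\Delta_2[B]$. By $\eta$ for functions, permutation and $\beta$, this term equals $\lambda\vec z.\cas(|n|;y.|v_1|;y.|v_2|)$, as required.

\emph{The criterion.} If no reduced term contains $x$, then every proof has a reduced form that is typable, and hence definable, in $\Gamma$. If some reduced term contains $x$, it defines a proof. By Lemma~\ref{lem:fv}, that proof is not equal to any proof from $\Gamma$.

\emph{Complexity.} The type of a neutral term is a subformula of the type of its head. Hence all the types in a derivation of a normal term are subformulas of the sequent. Choosing $c$ as above, all contexts are chains, and all clearances are joins of input levels.

Suppose two variables other than $x$ have the same type. By Lemma~\ref{lem:struct}(2), we may rename the one of lower clearance to the other. This preserves reducedness and the occurrences of $x$. So it suffices to consider contexts with at most one variable of each type besides $x$, and there are exponentially many of these. For each such context and each subformula, record whether there is a reduced neutral or normal term, and whether there is one containing $x$. The typing rules define these facts inductively, so they can be computed in exponential time.

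Finally, the subformula property shows that a sum-free sequent provable with sums is provable without them. Lemma~\ref{lem:red} holds as before, using Lemma~\ref{lem:fv}. So the lower bounds of Theorem~\ref{thm:cx}(2) persist.
\end{proof}

\begin{remark}
No algorithm can do the same for Polymorphic DCC \cite{Abadi}. The proof of Lemma~\ref{lem:red} applies to that system unchanged. By erasure, it is conservative over second-order intuitionistic propositional logic with $\to$ and $\forall$, in which provability is undecidable \cite{Lob}.
\end{remark}

\section{Further Directions}

Our results settle the no-flow problem for simply typed DCC, with the equality specified above. Several questions remain.
\begin{itemize}
\item The full $\eta$-law for sums identifies more proofs. Our no-flow condition remains sufficient under that law, but we have no exact criterion. We also treat sums only through $\mathsf K$, without a game model.
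\item The model of \cite{AJ} interprets linear types, which we have not considered. A clearance condition for their justified games might do so.
\item Cleared strategies that are allowed to be partial or infinite are natural candidates for a fully abstract model of DCC with recursion.
\end{itemize}

\end{document}
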